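\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\begin{document}

\title[Paley's problem in several variables]{The sharp constant in Paley's problem\\ in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every non-constant plurisubharmonic function $u$ in $\C^n$ of finite lower order $\lambda\ge1/2$ satisfies
$$
\liminf_{r\to\infty}\frac{M(r,u)}{T(r,u)}\le\pi\lambda\prod_{k=1}^{n-1}\Big(1+\frac{\lambda}{2k}\Big).
$$
Equality is attained by $u=\log|f|$ with $f$ entire. This settles Paley's problem in $\C^n$. The bound was known for $\lambda\le1$ by a theorem of Khabibullin, while for $\lambda>1$ a strictly larger constant has been claimed to be optimal. For $\lambda>1/2$, extremal functions are shown to resemble the Mittag-Leffler function of a single linear form along a sequence of radii. A sharp estimate for functions of infinite order is also obtained. The proofs rest on an integral inequality which comes from the pseudoconvexity of the sublevel sets of the circular mean of $u$.
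\end{abstract}

\maketitle

\section{Introduction and main results}

Comparing the maximum modulus of an entire function with its Nevanlinna characteristic is one of the classical extremal problems of value distribution theory. In 1932, Paley~\cite{Paley} conjectured that an entire function $f$ of finite order $\lambda$ in $\C$ satisfies
\begin{equation}\label{eq:paley}
\liminf_{r\to\infty}\frac{\log M(r,f)}{T(r,f)}\le P_1(\lambda)=
\begin{cases}
\pi\lambda/\sin\pi\lambda, & 0\le\lambda\le1/2,\\
\pi\lambda, & \lambda>1/2,
\end{cases}
\end{equation}
where $P_1(0)=1$. The case $\lambda\le1/2$ is due to Wahlund~\cite{Wahlund} and Valiron~\cite{Valiron}. Govorov~\cite{Govorov} proved the conjecture, and Petrenko~\cite{Petrenko} extended it to meromorphic functions of lower order $\lambda$. The sharp counterpart for subharmonic functions in $\R^m$ was found by Dahlberg~\cite{Dahlberg}.

We are concerned with the same problem in $\C^n$, where $n\ge2$ throughout. Let $S$ be the unit sphere of $\C^n$ and $\sigma$ its normalized surface measure. For a plurisubharmonic function $u$ in $\C^n$, write $u^+=\max\{u,0\}$ and
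$$
M(r,u)=\max_{\zeta\in S}u^+(r\zeta),\qquad T(r,u)=\int_S u^+(r\zeta)\,d\sigma(\zeta).
$$
The same notation is used for subharmonic functions in $\C$. Both quantities are non-decreasing and convex in $\log r$, and they are unbounded unless $u$ is constant. The lower order and the order of $u$ are the lower and upper limits of $\log T(r,u)/\log r$ as $r\to\infty$. Paley's problem asks for the best upper bound for
$$
\vartheta(u)=\liminf_{r\to\infty}\frac{M(r,u)}{T(r,u)}
$$
in terms of the lower order. Entire functions correspond to $u=\log|f|$. Set
$$
Q_n(\lambda)=\prod_{k=1}^{n-1}\Big(1+\frac{\lambda}{2k}\Big),\qquad P_n(\lambda)=P_1(\lambda)\,Q_n(\lambda).
$$
The problem in $\C^n$ was taken up by Khabibullin~\cite{Kh95,Kh99}, who solved it for small lower orders.

\begin{oldtheorem}[{\cite[Theorem~1]{Kh99}}]\label{th:Kh}
Let $u$ be a non-constant plurisubharmonic function in $\C^n$ of lower order $\lambda<\infty$. If $\lambda\le1$, then $\vartheta(u)\le P_n(\lambda)$, and this is sharp. If $\lambda>1$, then $\vartheta(u)\le e^{n-1}P_n(\lambda)$.
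\end{oldtheorem}

For $\lambda>1$, Khabibullin~\cite{Kh02} observed that the bound $P_n(\lambda)$ would follow from a conjectural integral inequality for functions of one real variable. That conjecture was refuted by Sharipov~\cite{Sharipov}, and B\"erd\"ellima~\cite{Ber18} showed that it fails for all $n\ge2$ and $\lambda>1$. The most recent contribution is~\cite{Ber26}, which announces a solution of Paley's problem for $\lambda>1$. Our comparison is with the preprint version~\cite{Ber21} of that paper. There $\vartheta(u)$ is bounded by $P_n(\lambda)$ plus an explicit, strictly positive term, and the sum is asserted to be the best possible constant; see \cite[Theorem~2 and Remark~2]{Ber21}.

Our main result shows that no additional term is needed. In particular, the assertion of optimality in~\cite{Ber21} is not correct.

\begin{theorem}\label{th:main}
Let $u$ be a non-constant plurisubharmonic function in $\C^n$ of lower order $\lambda<\infty$. Then
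$$
\liminf_{r\to\infty}\frac{M(r,u)}{T(r,u)}\le P_n(\lambda).
$$
For each $\lambda\in[0,\infty)$ there is an entire function $f$ in $\C^n$ such that $u=\log|f|$ has lower order $\lambda$ and gives equality.
\end{theorem}

The arguments in~\cite{Kh99,Ber21} estimate $M(1,u)$ under the assumption that $T(r,u)\le r^\lambda$ for all $r>0$, and the counterexamples mentioned above concern this estimate at a single radius. A large value of $\vartheta(u)$, however, requires the quotient to be large at all large radii. We therefore average over the radius.

\begin{theorem}\label{th:mellin}
Let $u$ be plurisubharmonic in $\C^n$, and let $\gamma>0$. Then
\begin{equation}\label{eq:mellin}
\int_0^\infty\frac{M(r,u)}{r^{\gamma+1}}\,dr\le P_n(\gamma)\int_0^\infty\frac{T(r,u)}{r^{\gamma+1}}\,dr.
\end{equation}
The constant $P_n(\gamma)$ cannot be decreased.
\end{theorem}

The difficulty in~\eqref{eq:mellin} is that the complex line on which $M(r,u)$ is attained varies with $r$, so an estimate on a fixed line cannot simply be integrated. We decompose the circular mean of $u$ into its sublevel sets. These are balanced pseudoconvex domains, and each of them gives rise to a homogeneous plurisubharmonic function, for which one line serves all radii. This is carried out in Section~\ref{sec:mellin}. A local form of~\eqref{eq:mellin} is derived in Section~\ref{sec:local}, and Theorem~\ref{th:main} is deduced from it in Section~\ref{sec:main}.

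The same argument compares a meromorphic function $f$ in $\C^n$ with its restrictions $f_\zeta(\eta)=f(\eta\zeta)$ to complex lines. Let $T_0$ denote the Ahlfors--Shimizu characteristic, whose definition is recalled in Section~\ref{sec:main}.

\begin{corollary}\label{cor:lines}
Let $f$ be a non-constant meromorphic function in $\C^n$ of lower order $\lambda<\infty$, holomorphic at the origin. Then
$$
\liminf_{r\to\infty}\frac{\sup_{\zeta\in S}T_0(r,f_\zeta)}{T_0(r,f)}\le Q_n(\lambda),
$$
and the estimate is sharp for each $\lambda$.
\end{corollary}

We turn to the case of equality in Theorem~\ref{th:main}. For $\gamma>0$, define a subharmonic function in $\C$ by
$$
w_\gamma(te^{i\theta})=t^\gamma\cos\big(\min\{\gamma|\theta|,\pi/2\}\big),\qquad t\ge0,\quad|\theta|\le\pi.
$$
It describes the growth of the Mittag-Leffler function of order $\gamma$, which is extremal in~\eqref{eq:paley}. The next result, proved in Section~\ref{sec:extremal}, shows that every extremal function in $\C^n$ is asymptotically a function of one variable along a sequence of radii.

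\begin{theorem}\label{th:extremal}
Let $u$ be plurisubharmonic in $\C^n$, of lower order $\lambda\in(1/2,\infty)$, and suppose that $\vartheta(u)=P_n(\lambda)$. Then there exist $\xi\in S$ and a sequence $r_j\to\infty$ such that
$$
\frac{u^+(r_jz)}{T(r_j,u)}\longrightarrow P_n(\lambda)\,w_\lambda(\langle z,\xi\rangle)\quad\text{in }\Lloc(\C^n).
$$
\end{theorem}

For functions of infinite order in $\C$, Bergweiler and Bock~\cite{BB} proved that the lower limit of $\log M(r,f)/(rT'(r,f))$ is at most $\pi$. The lack of a counterpart in several variables is pointed out in \cite[Section~3]{Kh02}. Since our local estimate is uniform in $\gamma$, it supplies one with the best constant. Let $A(r,u)=rT'(r,u)$, where either one-sided derivative may be used.

\begin{theorem}\label{th:infinite}
Let $u$ be a plurisubharmonic function in $\C^n$ of infinite order. Then
\begin{equation}\label{eq:infinite}
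\liminf_{r\to\infty}\frac{M(r,u)\,T(r,u)^{n-1}}{A(r,u)^n}\le\frac{\pi}{2^{n-1}(n-1)!}.
\end{equation}
Equality holds for $u=\log|f|$ with a suitable entire function $f$.
\end{theorem}

Inequality~\eqref{eq:infinite} is proved in Section~\ref{sec:infinite}. All assertions of sharpness are verified in Section~\ref{sec:examples}. In the proofs we may replace $u$ by $u^+$, and so we assume that $u\ge0$.

\section{Proof of Theorem~\ref{th:mellin}}\label{sec:mellin}

\subsection{An estimate on complex lines}

For $\ell=\infty$, the following inequality is known; see \cite[Lemma~1]{Kh99} and~\cite{Essen}. We need a truncated form and the case of equality.

\begin{lemma}\label{l:line}
Let $w\ge0$ be subharmonic in $\C$, and let $\kappa\ge1/2$ and $0<\ell\le\infty$. Then
\begin{equation}\label{eq:line}
\Big(1-\frac1{\cosh\ell}\Big)\,w(1)\le\kappa\int_{-\ell}^{\ell}T(e^{\tau/\kappa},w)\,\frac{d\tau}{\cosh^2\tau}.
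\end{equation}
If $\kappa>1/2$, $\ell=\infty$ and equality holds, then $w=w(1)\,w_\kappa$.
\end{lemma}

\begin{proof}
The function $\varphi(z)=(z^\kappa-1)/(z^\kappa+1)$ maps the sector $\Sigma=\{z\ne0:|\arg z|<\pi/(2\kappa)\}$ conformally onto the unit disc, and $\varphi(1)=0$. Equip the disc with the radial probability measure of density $(2/\pi)(1+|\eta|^2)^{-2}$. The map $Z\mapsto(Z-1)/(Z+1)$ preserves spherical area. Hence the pull-back of this measure under $\varphi$ has the density $(2/\pi)\kappa^2|z|^{2\kappa-2}(1+|z|^{2\kappa})^{-2}$ on $\Sigma$. In the coordinates $z=e^{\tau/\kappa+i\theta}$, it equals
$$
\frac{\kappa}{2\pi}\,\frac{d\tau\,d\theta}{\cosh^2\tau}.
$$
The disc $|\eta|<\tanh(\ell/2)$ has measure $1-1/\cosh\ell$, and its preimage lies in the set where $|\tau|<\ell$. The sub-mean value inequality for $w\circ\varphi^{-1}$ on this disc, together with $w\ge0$, gives~\eqref{eq:line}.

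Suppose that equality holds with $\kappa>1/2$ and $\ell=\infty$. Then the means of $w\circ\varphi^{-1}$ over circles centered at the origin are equal to $w(1)$, so $w$ is harmonic in $\Sigma$. Moreover, $w=0$ almost everywhere, and hence everywhere, in the open sector $\C\setminus\overline\Sigma$. This sector is non-thin at each of its boundary points, so $w=0$ on $\partial\Sigma$. Since $w$ is non-negative and upper semicontinuous, it tends to zero at every finite point of $\partial\Sigma$. By the Herglotz representation in the half-plane, $w$ is a constant multiple of $\operatorname{Re}z^\kappa$ in $\Sigma$.
\end{proof}

A function $v$ in $\C^n$ is \emph{circular} if $v(e^{i\theta}z)=v(z)$ for all real $\theta$. If $u\ge0$ is plurisubharmonic, then its circular mean
\begin{equation}\label{eq:v}
v(z)=\frac1{2\pi}\int_0^{2\pi}u(e^{i\theta}z)\,d\theta
\end{equation}
is circular and plurisubharmonic, and $T(r,v)=T(r,u)$. Choose $z$ with $|z|=r$ and $u(z)=M(r,u)$, and apply Lemma~\ref{l:line} to $w(\eta)=u(\eta z)$. Since $T(t,w)=v(tz)\le M(tr,v)$, we obtain
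\begin{equation}\label{eq:Mv}
\Big(1-\frac1{\cosh\ell}\Big)M(r,u)\le\kappa\int_{-\ell}^{\ell}M(re^{\tau/\kappa},v)\,\frac{d\tau}{\cosh^2\tau}.
\end{equation}
Given $\gamma>0$, we always take $\kappa=\max\{\gamma,1/2\}$. The substitution $x=e^{2\tau}$ then gives
\begin{equation}\label{eq:kernel}
\kappa\int_{-\infty}^\infty\frac{e^{\gamma\tau/\kappa}}{\cosh^2\tau}\,d\tau
=2\kappa\int_0^\infty\frac{x^{\gamma/(2\kappa)}}{(1+x)^2}\,dx
=\frac{\pi\gamma}{\sin\frac{\pi\gamma}{2\kappa}}=P_1(\gamma).
\end{equation}

\subsection{Circular plurisubharmonic functions}

In this subsection, $v\ge0$ is circular and plurisubharmonic in $\C^n$. For fixed $z$, the function $\eta\mapsto v(\eta z)$ is radial and subharmonic, and therefore non-decreasing in $|\eta|$. We use the standard formulas
\begin{equation}\label{eq:sphere}
\sigma\{\zeta\in S:|\zeta_1|\ge s\}=(1-s^2)^{n-1},\qquad\int_S|\zeta_1|^\gamma\,d\sigma(\zeta)=\frac1{Q_n(\gamma)},
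\end{equation}
valid for $0\le s\le1$ and $\gamma>0$. The comparison~\eqref{eq:slice} below also underlies Theorem~\ref{th:Kh}; compare \cite[Lemma~2]{Kh99}.

\begin{lemma}\label{l:circular}
The following statements hold.
\begin{enumerate}
\item[\rm(a)] If $0<r<R$, then $M(r,v)\le(1-r^2/R^2)^{1-n}\,T(R,v)$.
\item[\rm(b)] Let $\gamma>0$, and suppose that $v(\eta z)=|\eta|^\gamma v(z)$ for all $\eta\in\C$ and $z\in\C^n$. Then $M(1,v)\le Q_n(\gamma)\,T(1,v)$. In the case of equality, $v(z)=c\,|\langle z,\xi\rangle|^\gamma$ for some $c\ge0$ and $\xi\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=(z_1,z')$ with $z'\in\C^{n-1}$. For $\zeta\in S$ and $R>0$,
\begin{equation}\label{eq:submean}
v(R\zeta_1,0)\le\frac1{2\pi}\int_0^{2\pi}v(R\zeta_1,e^{i\theta}R\zeta')\,d\theta.
\end{equation}
By the unitary invariance of $\sigma$, this implies
\begin{equation}\label{eq:slice}
\int_Sv(R\zeta_1,0)\,d\sigma(\zeta)\le T(R,v).
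\end{equation}
After a unitary change of coordinates, we may assume that $M(r,v)=v(r,0)$, where $r=1$ in (b). The integrand in~\eqref{eq:slice} is at least $M(r,v)$ when $|\zeta_1|\ge r/R$, and (a) follows from~\eqref{eq:sphere}. In (b), take $R=1$. The integrand then equals $M(1,v)|\zeta_1|^\gamma$, and~\eqref{eq:sphere} gives the inequality.

If equality holds in (b), then it holds in~\eqref{eq:submean} for $R=1$ and almost all $\zeta\in S$. By homogeneity, the mean of $v(1,e^{i\theta}z')$ over $\theta$ equals $v(1,0)$ for almost all $z'\in\C^{n-1}$. Thus the subharmonic function $v(1,\cdot)$ has mean value $v(1,0)$ over every ball centered at the origin. It is therefore harmonic, and being non-negative, it is constant. Hence $v(z)=v(1,0)|z_1|^\gamma$ for $z_1\ne0$. Both sides are plurisubharmonic, so they agree everywhere.
\end{proof}

A domain $\Omega\subset\C^n$ is \emph{balanced} if $\eta\Omega\subset\Omega$ whenever $|\eta|\le1$. Its Minkowski function $h(z)=\inf\{s>0:z/s\in\Omega\}$ is finite and satisfies $h(\eta z)=|\eta|h(z)$ and $\Omega=\{h<1\}$. We need the following classical fact.

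\begin{oldtheorem}[{see \cite[Section~2.2]{JP}}]\label{th:balanced}
If $\Omega\subset\C^n$ is a balanced pseudoconvex domain with Minkowski function $h$, then $\log h$ is plurisubharmonic or identically $-\infty$.
\end{oldtheorem}

Fix $\gamma>0$. For $t>v(0)$, the open set $\Omega_t=\{v<t\}$ is balanced. It is also pseudoconvex, as a sublevel set of a plurisubharmonic function in $\C^n$. Let $h_t$ be its Minkowski function. By Theorem~\ref{th:balanced}, the function $h_t^\gamma$ is plurisubharmonic, and Lemma~\ref{l:circular}(b) shows that
\begin{equation}\label{eq:delta}
\delta(t)=Q_n(\gamma)\,T(1,h_t^\gamma)-M(1,h_t^\gamma)\ge0.
\end{equation}
The next lemma is the key step. Write $\mu(r)=M(r,v)$ and $d\nu(r)=\gamma r^{-\gamma-1}\,dr$.

\begin{lemma}\label{l:key}
Let $v(0)\le t_1\le t_2<\infty$ and $\Phi(x)=\min\{(x-t_1)^+,\,t_2-t_1\}$. Then
\begin{equation}\label{eq:identity}
\int_0^\infty\Phi(\mu(r))\,d\nu(r)+\int_{t_1}^{t_2}\delta(t)\,dt
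=Q_n(\gamma)\int_0^\infty\!\!\int_S\Phi(v(r\zeta))\,d\sigma(\zeta)\,d\nu(r).
\end{equation}
Consequently, if $0<a<b<\infty$ and $b\le c\le\infty$, then
\begin{equation}\label{eq:key}
\int_a^b\mu\,d\nu+\int_{\mu(a)}^{\mu(b)}\delta(t)\,dt
\le Q_n(\gamma)\int_a^cT(r,v)\,d\nu(r)+\frac{\mu(a)}{a^\gamma}+Q_n(\gamma)\,\frac{\mu(b)}{c^\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t>v(0)$ and $\zeta\in S$. We have $v(r\zeta)\ge t$ if and only if $r\,h_t(\zeta)\ge1$. Since $v$ and $h_t$ attain their maxima on spheres, $\mu(r)\ge t$ if and only if $r\max_Sh_t\ge1$. As $\nu([s,\infty))=s^{-\gamma}$, it follows that
$$
\nu\{r:v(r\zeta)\ge t\}=h_t(\zeta)^\gamma,\qquad\nu\{r:\mu(r)\ge t\}=M(1,h_t^\gamma).
$$
Now $\Phi(x)$ is the length of the set $\{t\in(t_1,t_2]:t\le x\}$. By Tonelli's theorem,
$$
\int_0^\infty\Phi(v(r\zeta))\,d\nu(r)=\int_{t_1}^{t_2}h_t(\zeta)^\gamma\,dt,\qquad
\int_0^\infty\Phi(\mu(r))\,d\nu(r)=\int_{t_1}^{t_2}M(1,h_t^\gamma)\,dt.
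$$
Integrating the first identity over $S$ and using~\eqref{eq:delta}, we obtain~\eqref{eq:identity}.

To deduce~\eqref{eq:key}, take $t_1=\mu(a)$ and $t_2=\mu(b)$. Then $\Phi(\mu(r))=\mu(r)-\mu(a)$ for $a\le r\le b$, so the first integral in~\eqref{eq:identity} is at least $\int_a^b\mu\,d\nu-\mu(a)a^{-\gamma}$. The inner integral on the right of~\eqref{eq:identity} vanishes for $r\le a$, is at most $T(r,v)$ for $a<r<c$, and is at most $\mu(b)$ for $r\ge c$.
\end{proof}

\subsection{Completion of the proof}

Let $v$ be given by~\eqref{eq:v}. We may assume that the right-hand side of~\eqref{eq:mellin} is finite. Since $T(r,u)$ is non-decreasing, $T(r,u)=o(r^\gamma)$ as $r\to0^+$, and so $\mu(a)a^{-\gamma}\to0$ as $a\to0^+$ by Lemma~\ref{l:circular}(a). Take $c=\infty$ in~\eqref{eq:key}, and let $a\to0^+$ and $b\to\infty$. This yields
$$
\int_0^\infty M(r,v)\,d\nu(r)\le Q_n(\gamma)\int_0^\infty T(r,u)\,d\nu(r).
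$$
By~\eqref{eq:Mv} with $\ell=\infty$, Tonelli's theorem and~\eqref{eq:kernel},
$$
\int_0^\infty M(r,u)\,d\nu(r)\le P_1(\gamma)\int_0^\infty M(r,v)\,d\nu(r).
$$
Together these inequalities give~\eqref{eq:mellin}.\qed

\section{Integral estimates near peaks of the characteristic}\label{sec:local}

For a function of irregular growth, the integrals in~\eqref{eq:mellin} may diverge for every $\gamma$. We therefore need a version on bounded intervals.

Let $u\ge0$ be plurisubharmonic, and let $v$ be its circular mean. Given $\gamma>0$ and $R>0$ with $T(R,u)>0$, put $r=Re^{y/\gamma}$ for $y\in\R$, and define
\begin{equation}\label{eq:mpg}
m(y)=\frac{M(r,u)}{e^y\,T(R,u)},\qquad p(y)=\frac{M(r,v)}{e^y\,T(R,u)},\qquad g(y)=\frac{T(r,u)}{e^y\,T(R,u)}.
\end{equation}
Write $Q=Q_n(\gamma)$. Since $e^yg(y)$ is non-decreasing and $g(0)=1$,
\begin{equation}\label{eq:g}
g(y)\le e\int_y^{y+1}g,\qquad\int_0^1g\ge1-\frac1e>\frac12.
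\end{equation}
We have $(1-e^{-2/\gamma})^{-1}\le1+\gamma/2$ and $(1+\gamma/2)^{n-1}\le(n-1)!\,Q$. Hence Lemma~\ref{l:circular}(a) and~\eqref{eq:g} give
\begin{equation}\label{eq:p}
p(y)\le e\,(n-1)!\,Q\,g(y+1)\le C_nQ\int_{y+1}^{y+2}g,\qquad C_n=e^2(n-1)!.
\end{equation}
In the new variable, \eqref{eq:Mv} reads
\begin{equation}\label{eq:mp}
\Big(1-\frac1{\cosh\ell}\Big)m(y)\le\kappa\int_{-\ell}^\ell p\Big(y+\frac{\gamma\tau}\kappa\Big)\frac{e^{\gamma\tau/\kappa}}{\cosh^2\tau}\,d\tau,
\end{equation}
while~\eqref{eq:key} implies
\begin{equation}\label{eq:pg}
\int_a^bp\le Q\int_a^cg+p(a)+Q\,e^{b-c}p(b),\qquad-\infty<a<b\le c<\infty.
\end{equation}

\begin{proposition}\label{p:local}
Let $\gamma_j$, $R_j$ and $L_j$ be positive numbers such that $T(R_j,u)>0$, $L_j/\log^2(2+\gamma_j)\to\infty$, and
\begin{equation}\label{eq:peak}
T(R_je^{y/\gamma_j},u)\le2e^y\,T(R_j,u),\qquad|y|\le L_j.
\end{equation}
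Let $m_j$, $p_j$ and $g_j$ be the functions~\eqref{eq:mpg} for $\gamma=\gamma_j$ and $R=R_j$. Then, for large $j$, there exist $B_j\in[1,L_j]$ such that $I_j=\int_{-B_j}^{B_j}g_j$ satisfies the following as $j\to\infty$:
\begin{enumerate}
\item[\rm(a)] $\int_{-B_j}^{B_j}p_j\le(1+o(1))\,Q_n(\gamma_j)\,I_j$;
\item[\rm(b)] $\int_{-B_j}^{B_j}m_j\le(1+o(1))\,P_n(\gamma_j)\,I_j$;
\item[\rm(c)] $g_j(-B_j)=o(I_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the index $j$, which is assumed to be large. Note that $L\to\infty$. Put
$$
\ell=L^{1/4},\qquad H=\ell+3+\log Q,\qquad N=\lfloor L/H\rfloor.
$$
Since $0\le\log Q\le(n-1)\log(2+\gamma)$, we have $H=o(\sqrt L)$, and thus $N-1\ge\sqrt L$. Let $J_k=\int_{-kH}^{kH}g$. By~\eqref{eq:g} and~\eqref{eq:peak}, $J_1\ge1/2$ and $J_N\le4L$. Hence there exists $k\in\{1,\dots,N-1\}$ for which
$$
J_{k+1}\le(8L)^{1/(N-1)}J_k=(1+o(1))J_k.
$$
Set $B=kH+1$, and let $E=J_{k+1}-J_k$ be the integral of $g$ over the set $X=\{y:kH\le|y|\le(k+1)H\}$. Since $J_k\le I$, we have $E=o(I)$ and $J_{k+1}\le I+E$. By~\eqref{eq:g}, $g(-B)\le eE$, which proves (c).

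Apply~\eqref{eq:pg} with $a=-B-\ell$, $b=B+\ell$ and $c=(k+1)H$. Then $Qe^{b-c}\le1$, and $[a+1,a+2]$ and $[b+1,b+2]$ are disjoint subsets of $X$. Therefore~\eqref{eq:p} gives
\begin{equation}\label{eq:wide}
\int_{-B-\ell}^{B+\ell}p\le Q\,J_{k+1}+p(a)+p(b)\le Q\,(I+E+C_nE)=(1+o(1))\,Q\,I.
\end{equation}
This proves (a). Finally, integrate~\eqref{eq:mp} over $[-B,B]$. Since $\gamma\le\kappa$, identity~\eqref{eq:kernel} yields
$$
\Big(1-\frac1{\cosh\ell}\Big)\int_{-B}^Bm\le P_1(\gamma)\int_{-B-\ell}^{B+\ell}p.
$$
As $\ell\to\infty$, assertion (b) follows from~\eqref{eq:wide}.
\end{proof}

\section{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:lines}}\label{sec:main}

A weak form of Edrei's theorem on P\'olya peaks is enough for our purposes.

\begin{oldtheorem}[\cite{Edrei}]\label{th:Edrei}
Let $T$ be a positive, continuous, non-decreasing and unbounded function on a half-line $[r_0,\infty)$, of finite lower order $\lambda$. Then there is a sequence $\{R_j\}$ with $R_j/j\to\infty$ such that
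$$
T(tR_j)\le2t^\lambda\,T(R_j),\qquad1/j\le t\le j.
$$
\end{oldtheorem}

\begin{proof}[Proof of the estimate in Theorem~\ref{th:main}]
The case $\lambda=0$ is contained in Theorem~\ref{th:Kh}. Let $\lambda>0$, and apply Theorem~\ref{th:Edrei} to $T(r,u)$. The hypotheses of Proposition~\ref{p:local} hold with $\gamma_j=\lambda$ and $L_j=\lambda\log j$, $j\ge2$. By part (b), there are points $y_j\in[-L_j,L_j]$ such that
$$
m_j(y_j)\le(1+o(1))\,P_n(\lambda)\,g_j(y_j).
$$
The radii $r_j=R_je^{y_j/\lambda}\ge R_j/j$ tend to infinity, and they satisfy $M(r_j,u)\le(1+o(1))P_n(\lambda)T(r_j,u)$.
\end{proof}

\begin{proof}[Proof of the estimate in Corollary~\ref{cor:lines}]
Write $f=f_1/f_0$, where $f_0$ and $f_1$ are entire, locally coprime, and normalized by $|f_0(0)|^2+|f_1(0)|^2=1$. By definition, $T_0(r,f)$ is the mean of $\frac12\log(|f_0|^2+|f_1|^2)$ over the sphere of radius $r$. Let $v$ be the circular mean of this function. Then $v$ is circular and plurisubharmonic, $v\ge v(0)=0$, and $T(r,v)=T_0(r,f)$. By Jensen's formula, $v(r\zeta)-T_0(r,f_\zeta)$ is the integrated counting function of the common zeros of $f_0$ and $f_1$ on the line $\C\zeta$. Hence $\sup_\zeta T_0(r,f_\zeta)\le M(r,v)$, and it suffices to show that $\vartheta(v)\le Q_n(\lambda)$.

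For $\lambda=0$, this follows from Theorem~\ref{th:Kh}. For $\lambda>0$, repeat the preceding proof with $u=v$, using part (a) of Proposition~\ref{p:local} in place of (b).
\end{proof}

\section{Proof of Theorem~\ref{th:extremal}}\label{sec:extremal}

We pass to limit functions at P\'olya peaks, as in~\cite{AB} and~\cite{Kh99}, and look for a limit which gives equality in Lemmas~\ref{l:line} and~\ref{l:circular}(b).

\subsection{Limit functions}

We use the following standard facts; see \cite[Theorem~4.1.9]{Hormander}. If $U_j\ge0$ are plurisubharmonic and $\sup_jT(r,U_j)<\infty$ for each $r$, then a subsequence converges in $\Lloc$ to a plurisubharmonic function $U\ge0$. Whenever $U_j\to U$ in this sense, the circular means converge in $\Lloc$, and
$$
T(r,U_j)\to T(r,U),\qquad M(r,U_j)\to M(r,U),\qquad r>0.
$$
Here the upper estimate for the maxima is Hartogs' lemma. The remaining estimates follow from $\Lloc$-convergence and the monotonicity and continuity of $T$ and $M$ in $r$.

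Let $\mathcal K$ be the set of all plurisubharmonic $\Lloc$-limits of sequences $u(r_j\,\cdot)/T(r_j,u)$ with $r_j\to\infty$. This set is closed. If $U\in\mathcal K$ and $T(R,U)>0$, then $U(R\,\cdot)/T(R,U)\in\mathcal K$. Since $\vartheta(u)=P_n(\lambda)$, each $U\in\mathcal K$ satisfies
\begin{equation}\label{eq:K}
T(1,U)=1,\qquad M(r,U)\ge P_n(\lambda)\,T(r,U),\quad r>0.
\end{equation}
Let $\mathcal K_0$ consist of those $U\in\mathcal K$ for which $T(r,U)/r^\lambda$ is bounded on $(0,\infty)$. By Theorem~\ref{th:Edrei}, $\mathcal K_0$ is not empty.

\subsection{Vanishing of the deficits}

Let $U\in\mathcal K_0$, and let $V$ be its circular mean. Then $V(0)=0$, and $V$ is unbounded. Take $\gamma=\kappa=\lambda$ and $R=1$, and define $m$, $p$, $g$ by~\eqref{eq:mpg} and $\delta$ by~\eqref{eq:delta}, with $U$ and $V$ in place of $u$ and $v$. The function $g$ is bounded, and so are $p$ and $m$ by~\eqref{eq:p} and~\eqref{eq:mp}. Put
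$$
k(\tau)=\frac{\lambda e^\tau}{\cosh^2\tau},\qquad d(y)=\int_{\R}p(y+\tau)k(\tau)\,d\tau-m(y).
$$
Then $d\ge0$ by~\eqref{eq:mp}. We claim that $U\in\mathcal K_0$ can be chosen so that $d=0$ and $\delta=0$ almost everywhere.

Since $\int_\R k=\pi\lambda$ and $k(\tau)\le4\lambda e^{-|\tau|}$, for $a<b$ we have
$$
\int_a^b(m+d)\le\pi\lambda\int_a^bp+8\lambda\int_\R\big(p(a+s)+p(b+s)\big)e^{-|s|}\,ds.
$$
Write $t(y)=M(e^{y/\lambda},V)$. Inequality~\eqref{eq:key}, with equal upper endpoints, gives
$$
\int_a^bp+\int_{t(a)}^{t(b)}\delta\le Q_n(\lambda)\int_a^bg+p(a)+Q_n(\lambda)\,p(b).
$$
By~\eqref{eq:K}, $m\ge\pi\lambda Q_n(\lambda)g$. Combining these three inequalities, we obtain
\begin{equation}\label{eq:deficit}
\int_a^bd+\pi\lambda\int_{t(a)}^{t(b)}\delta\le C\big(\beta(a)+\beta(b)\big),
\end{equation}
where $C=C(n,\lambda)$ and $\beta(y)=p(y)+\int_\R p(y+s)e^{-|s|}\,ds$. The function $\beta$ is bounded, $t(-\infty)=0$ and $t(\infty)=\infty$. Hence $d\in L^1(\R)$ and $\delta\in L^1(0,\infty)$.

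If $g(y)\to0$ as $|y|\to\infty$, then the same is true of $p$ by~\eqref{eq:p}, and therefore of $\beta$. In this case the claim follows from~\eqref{eq:deficit}.

Otherwise there are $c>0$ and $y_j$ with $|y_j|\to\infty$ and $g(y_j)\ge c$. Put $\rho_j=e^{y_j/\lambda}$, $T_j=T(\rho_j,U)$ and $U_j=U(\rho_j\,\cdot)/T_j$. Then $T(r,U_j)\le c^{-1}(\sup g)\,r^\lambda$, so we may assume that $U_j\to U_*\in\mathcal K_0$. The functions $d$ and $\delta$ associated with $U_j$ are
$$
d_j(y)=\frac{d(y+y_j)}{g(y_j)},\qquad\delta_j(t)=\rho_j^\lambda\,\delta(T_jt).
$$
Fix $a<b$ and $0<t_1<t_2$. Since $T_j=g(y_j)e^{y_j}$, we have $|\log T_j|\to\infty$. By the integrability of $d$ and $\delta$,
$$
\int_a^bd_j\le\frac1c\int_{a+y_j}^{b+y_j}d\longrightarrow0,\qquad
\int_{t_1}^{t_2}\delta_j\le\frac1c\int_{T_jt_1}^{T_jt_2}\delta\longrightarrow0.
$$
Both integrals on the left converge to the corresponding integrals for $U_*$. For the first, this follows from the bounded pointwise convergence of the functions $m$ and $p$ associated with $U_j$. For the second, use~\eqref{eq:identity}. The function $\Phi$ is bounded and Lipschitz, the circular means converge in $\Lloc$, and their maxima converge pointwise. Moreover, by Lemma~\ref{l:circular}(a), the integrands involving $\Phi$ vanish for $r$ in an interval $(0,r_1)$ independent of $j$, and $\nu([r_1,\infty))<\infty$. Thus $U_*$ has the claimed property.

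\subsection{Completion of the proof}

Let $U\in\mathcal K_0$ be as in the claim, with circular mean $V$. Since $V$ is unbounded, Lemma~\ref{l:circular}(b) shows that
$$
\{V<t\}=\{z:|\langle z,\xi_t\rangle|<s_t\}
$$
for almost all $t>0$, with $\xi_t\in S$ and $0<s_t<\infty$. These sets are nested, and each contains exactly one complex hyperplane through the origin. Hence that hyperplane does not depend on $t$, and we may assume that it is $\{z_1=0\}$. As $V(z)$ is the length of $\{t>0:V(z)\ge t\}$, it depends on $|z_1|$ only.

Poisson's inequality for $\eta\mapsto U(\eta z)$ in the disc $|\eta|<2$ gives $U(z)\le3V(2z)$. Thus $U$ is bounded on each hyperplane $z_1=\mathrm{const}$. By Liouville's theorem for plurisubharmonic functions, $U(z)=w(z_1)$, where $w\ge0$ is subharmonic in $\C$. It follows that $M(r,U)=M(r,w)$ and $M(r,V)=T(r,w)$.

Choose $y$ with $d(y)=0$, and then $\eta_0$ with $|\eta_0|=e^{y/\lambda}$ and $w(\eta_0)=M(|\eta_0|,w)$. The function $w(\eta_0\,\cdot)$ gives equality in~\eqref{eq:line} with $\kappa=\lambda$ and $\ell=\infty$, so it is a multiple of $w_\lambda$. Therefore $U(z)=c_0\,w_\lambda(\langle z,\xi\rangle)$ for some $\xi\in S$ and $c_0\ge0$. Since $T(t,w_\lambda)=t^\lambda/P_1(\lambda)$, formulas~\eqref{eq:sphere} and~\eqref{eq:K} give $c_0=P_n(\lambda)$. As $U\in\mathcal K$, the theorem follows.\qed

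\section{Proof of Theorem~\ref{th:infinite}}\label{sec:infinite}

Following the strategy of~\cite{BB}, we work near peaks whose orders tend to infinity. The next lemma provides peaks that are long enough for Proposition~\ref{p:local}.

\begin{lemma}\label{l:peaks}
If $u$ has infinite order, then there exist $R_j\to\infty$ and $\gamma_j\to\infty$ such that~\eqref{eq:peak} holds with $L_j=\gamma_j^{1/6}$.
\end{lemma}

\begin{proof}
Choose $x_0$ with $T(e^{x_0},u)>0$, and let $F(x)=\log T(e^x,u)$. For $s>x_0+1$, put
$$
\Psi(s)=\max_{x_0\le x<s}\Big(F(x)-\frac1{s-x}\Big),
$$
and let $x(s)$ be a point where the maximum is attained. Suppose that $s-x(s)\ge2\varepsilon>0$ for all large $s$. Then $x=x(s+\varepsilon)$ satisfies $x\le s-\varepsilon$, and so
$$
\Psi(s+\varepsilon)\le F(x)\le\Psi(s)+1/\varepsilon.
$$
Since $\Psi$ is non-decreasing, this implies $F(s-1)\le\Psi(s)+1=O(s)$, which is impossible for a function of infinite order.

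Hence there are $s_j\to\infty$ such that $x_j=x(s_j)$ satisfies $\varepsilon_j=s_j-x_j\to0$. Put $R_j=e^{x_j}$ and $\gamma_j=\varepsilon_j^{-2}$. For large $j$ and $|y|\le\varepsilon_j^{-1/3}=\gamma_j^{1/6}$, the choice of $x_j$ gives
$$
F(x_j+y\varepsilon_j^2)-F(x_j)\le\frac1{\varepsilon_j-y\varepsilon_j^2}-\frac1{\varepsilon_j}
=y+\frac{y^2\varepsilon_j}{1-y\varepsilon_j}\le y+\log2.
$$
This is~\eqref{eq:peak}.
\end{proof}

Let $K>0$ be such that $M(r,u)T(r,u)^{n-1}\ge KA(r,u)^n$ for all large $r$. We have to show that $K\le\pi/(2^{n-1}(n-1)!)$. Apply Proposition~\ref{p:local} to the peaks in Lemma~\ref{l:peaks}. The radii $r=R_je^{y/\gamma_j}$ with $|y|\le L_j$ tend to infinity uniformly. Define
$$
a_j(y)=\frac{A(r,u)}{\gamma_j\,e^y\,T(R_j,u)}\ge0.
$$
The function $g_j$ is locally Lipschitz, and $a_j=g_j+g_j'$ almost everywhere. By Proposition~\ref{p:local}(c),
$$
\int_{-B_j}^{B_j}a_j=I_j+g_j(B_j)-g_j(-B_j)\ge(1-o(1))\,I_j.
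$$
For large $j$, the choice of $K$ gives $m_j\ge K\gamma_j^n\,a_j^n\,g_j^{1-n}$ on $[-B_j,B_j]$. Hence H\"older's inequality yields
$$
\int_{-B_j}^{B_j}m_j\ge K\gamma_j^n\,I_j^{1-n}\bigg(\int_{-B_j}^{B_j}a_j\bigg)^n\ge(1-o(1))\,K\gamma_j^n\,I_j.
$$
Comparing this with Proposition~\ref{p:local}(b), we conclude that
$$
K\le\lim_{j\to\infty}\frac{P_n(\gamma_j)}{\gamma_j^n}=\frac{\pi}{2^{n-1}(n-1)!}.
$$
This proves~\eqref{eq:infinite}.\qed

\section{Examples}\label{sec:examples}

All the examples depend on one variable. If $u(z)=w(z_1)$ with $w$ subharmonic in $\C$, then $M(r,u)=M(r,w)$, and by~\eqref{eq:sphere},
\begin{equation}\label{eq:ridge}
T(r,u)=\int_ST(r|\zeta_1|,w)\,d\sigma(\zeta)=2(n-1)\int_0^1T(rs,w)(1-s^2)^{n-2}s\,ds.
\end{equation}

We begin with the standard example for Theorem~\ref{th:main} and Corollary~\ref{cor:lines}. For $\lambda>0$, the Mittag-Leffler function $E(\eta)=\sum_{k\ge0}\eta^k/\Gamma(1+k/\lambda)$ satisfies
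$$
M(r,\log|E|)\sim r^\lambda,\qquad T(r,\log|E|)\sim\frac{r^\lambda}{P_1(\lambda)},\qquad r\to\infty;
$$
see \cite[Chapter~2]{GO}. Let $f(z)=E(z_1)$ and $u=\log|f|$. By~\eqref{eq:ridge} and~\eqref{eq:sphere}, $T(r,u)\sim r^\lambda/P_n(\lambda)$, and so $M(r,u)/T(r,u)\to P_n(\lambda)$. Since $T_0(r,f)=T(r,u)+O(1)$ and $\sup_\zeta T_0(r,f_\zeta)=T_0(r,E)$, the same function gives equality in Corollary~\ref{cor:lines}. For $\lambda=0$, take $f(z)=z_1$.

For Theorem~\ref{th:mellin}, let $0<\alpha<\gamma$ and $u(z)=w_\alpha(z_1)-1$. Then $M(r,u)=T(r,u)=0$ for $r\le1$, while $M(r,u)=r^\alpha-1$ and $T(r,u)\le r^\alpha/P_n(\alpha)$ for $r>1$. The quotient of the two integrals in~\eqref{eq:mellin} is therefore at least $(\alpha/\gamma)P_n(\alpha)$, which tends to $P_n(\gamma)$ as $\alpha\to\gamma^-$.

Finally, we consider Theorem~\ref{th:infinite}. There is an entire function $G$ which equals $\exp(e^\eta)+O(1)$ in the half-strip $\{\operatorname{Re}\eta>0,\ |\operatorname{Im}\eta|<\pi\}$ and is bounded elsewhere; see \cite[Part~III, Problems~158--160]{PS}. Thus $\log^+|G|$ differs by a bounded term from the function which equals $\operatorname{Re}e^\eta$ for $|\operatorname{Im}\eta|<\pi/2$ and vanishes elsewhere. It follows that
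$$
M(r,\log|G|)\sim e^r,\qquad T(r,\log|G|)\sim\frac{e^r}{\pi r},\qquad r\to\infty.
$$
Let $u(z)=\log|G(z_1)|$. The substitution $s=1-x/r$ in~\eqref{eq:ridge} gives
$$
T(r,u)\sim\frac{e^r}{\pi r}\,(n-1)\Big(\frac2r\Big)^{n-1}\int_0^\infty e^{-x}x^{n-2}\,dx
=\frac{2^{n-1}(n-1)!}{\pi}\,\frac{e^r}{r^n}.
$$
In particular, the convex functions $x\mapsto T(re^{x/r},u)/T(r,u)$ converge pointwise to $e^x$ as $r\to\infty$. Their one-sided derivatives at $x=0$ therefore tend to $1$, that is, $A(r,u)\sim rT(r,u)$. Consequently,
$$
\frac{M(r,u)\,T(r,u)^{n-1}}{A(r,u)^n}\sim\frac{M(r,u)}{r^n\,T(r,u)}\longrightarrow\frac{\pi}{2^{n-1}(n-1)!},\qquad r\to\infty,
$$
and equality holds in~\eqref{eq:infinite}.

\begin{thebibliography}{99}

\bibitem{AB}
J.~M.~Anderson and A.~Baernstein II, \emph{The size of the set on which a meromorphic function is large}, Proc. London Math. Soc. (3) \textbf{36} (1978), 518--539.

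\bibitem{Ber18}
A.~B\"erd\"ellima, \emph{On Khabibullin's conjecture about pair of integral inequalities}, Ufimsk. Mat. Zh. \textbf{10} (2018), no.~3, 121--134.

\bibitem{Ber21}
A.~B\"erd\"ellima, \emph{On sharp constants in Paley problem for plurisubharmonic functions of lower order $\rho>1$}, preprint, 2021, arXiv:2105.04275.

\bibitem{Ber26}
A.~B\"erd\"ellima, \emph{Paley problem for plurisubharmonic functions of lower order $\rho>1$}, Studia Math. \textbf{289} (2026), 53--77.

\bibitem{BB}
W.~Bergweiler and H.~Bock, \emph{On the growth of meromorphic functions of infinite order}, J. Anal. Math. \textbf{64} (1994), 327--336.

\bibitem{Dahlberg}
B.~Dahlberg, \emph{Mean values of subharmonic functions}, Ark. Mat. \textbf{10} (1972), 293--309.

\bibitem{Edrei}
A.~Edrei, \emph{Sums of deficiencies of meromorphic functions}, J. Analyse Math. \textbf{14} (1965), 79--107.

\bibitem{Essen}
M.~Ess\'en, \emph{The $\cos\pi\lambda$ Theorem}, Lecture Notes in Math. 467, Springer, Berlin, 1975.

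\bibitem{GO}
A.~A.~Goldberg and I.~V.~Ostrovskii, \emph{Value Distribution of Meromorphic Functions}, Transl. Math. Monogr. 236, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Govorov}
N.~V.~Govorov, \emph{Paley's hypothesis}, Funct. Anal. Appl. \textbf{3} (1969), 115--118.

\bibitem{Hormander}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, Berlin, 1983.

\bibitem{JP}
M.~Jarnicki and P.~Pflug, \emph{Extension of Holomorphic Functions}, de Gruyter, Berlin, 2000.

\bibitem{Kh95}
B.~N.~Khabibullin, \emph{The Paley problem for functions that are meromorphic in $\C^n$}, Dokl. Akad. Nauk \textbf{342} (1995), no.~4, 461--463.

\bibitem{Kh99}
B.~N.~Khabibullin, \emph{Paley problem for plurisubharmonic functions of finite lower order}, Sb. Math. \textbf{190} (1999), no.~2, 309--321.

\bibitem{Kh02}
B.~N.~Khabibullin, \emph{The representation of a meromorphic function as the quotient of entire functions and Paley problem in $\C^n$: survey of some results}, Mat. Fiz. Anal. Geom. \textbf{9} (2002), no.~2, 146--167; arXiv:math/0502433.

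\bibitem{Paley}
R.~E.~A.~C.~Paley, \emph{A note on integral functions}, Proc. Cambridge Philos. Soc. \textbf{28} (1932), 262--265.

\bibitem{Petrenko}
V.~P.~Petrenko, \emph{Growth of meromorphic functions of finite lower order}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 414--454.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis I}, Springer, Berlin, 1972.

\bibitem{Sharipov}
R.~A.~Sharipov, \emph{A counterexample to Khabibullin's conjecture for integral inequalities}, preprint, 2010, arXiv:1008.2738.

\bibitem{Valiron}
G.~Valiron, \emph{Sur un th\'eor\`eme de M.~Wiman}, Opuscula Mathematica A.~Wiman dedicata, 1930, 1--12.

\bibitem{Wahlund}
A.~Wahlund, \emph{\"Uber einen Zusammenhang zwischen dem Maximalbetrage der ganzen Funktion und seiner unteren Grenze nach dem Jensenschen Theoreme}, Ark. Mat. Astr. Fys. \textbf{21A} (1929), no.~23, 1--34.

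\end{thebibliography}

\end{document}
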